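\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{\Large Extreme unital positive maps which satisfy the Schwarz inequality but are not 2-positive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer a question posed by Robertson in 1983 by constructing an extreme point of the unital positive maps between two matrix algebras which satisfies the Schwarz inequality and is not 2-positive. A unital $C^*$-algebra is shown to admit such a map into some matrix algebra precisely when it has an irreducible representation of dimension at least three. For extreme rays of the cone of positive maps between matrix algebras the answer is the opposite one: the Schwarz inequality, even up to a constant, forces complete positivity. This removes the additional hypotheses in results of Marciniak [Ma]. We end with explicit examples showing that the successive grades of positivity and of the Schwarz inequality all remain distinct among extreme unital positive maps.
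\end{abstract}

\section{Introduction}

A unital 2-positive map satisfies the Schwarz inequality [Ch2], and the converse fails already on $M_2$ [Ch4]. Robertson [Ro] asked whether it can fail for a map which is extreme among the unital positive maps; we follow the statement of his question in [Ma; \S3]. Previous results have pointed towards a negative answer. Working with extreme rays, Marciniak proved that 2-positivity implies complete positivity [Ma; 3.3]. He reached the same conclusion from the Schwarz inequality under a rank hypothesis, and for maps from $M_2$ into $M_n$. Miller and Olkiewicz [MO] treat a further special case and record the general problem as open. We shall see that the answer is indeed negative for extreme rays (Theorem 2), but affirmative for the question as Robertson put it (Theorems 9 and 11). An explicit example is given in \S4, which needs only this introduction and Lemmas 5 and 6.

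Our notation is as follows. $C^*$-algebras are unital, $h$ and $k$ are complex Hilbert spaces, inner products are linear in the first variable, and $zx^*$ is the operator $u\mapsto\ip{u}{x}z$. The standard basis of $\C^m$ is $(e_i)$, and the matrix units of $M_m$ are $E_{ij}$. The convex set of unital positive maps from $\A$ into $\mathcal B$ is $\UP(\A,\mathcal B)$. A positive map $\varphi$ is {\em locally completely positive} if for some $\gamma>0$
\[
\varphi(A)^*\varphi(A)\le\gamma\,\varphi(A^*A)\quad\mbox{for all}\quad A\in\A .
\]
(This is equivalent to St\o rmer's original definition [St\o; 7.4].) A unital positive map for which $\gamma=1$ will do is a {\em Schwarz map}. More generally we call a unital positive map {\em $r$-Schwarz} if
\[
[\varphi(A_s^*A_t)-\varphi(A_s)^*\varphi(A_t)]_{s,t=1}^r\ge0\quad\mbox{for all}\quad A_1,\dots,A_r\in\A .
\]
On taking a Schur complement, this amounts to $[\varphi(A_s^*A_t)]_{s,t=0}^r\ge0$ with $A_0=I$. Every positive element of $M_r(\A)$ is a sum of matrices $[A_s^*A_t]$, and so for unital maps
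\[
\mbox{$(r+1)$-positive}\ \Longrightarrow\ \mbox{$r$-Schwarz}\ \Longrightarrow\ \mbox{$r$-positive}.
\]

By a {\em pencil} we mean a family $L(x)=\sum_{i=1}^mx_iL_i$ $(x\in\C^m)$ of operators from $h$ to $k$, both spaces being finite dimensional. We write $\mathbf L:h^m\to k$ for the row $[L_1\ \cdots\ L_m]$. Each $C\in B(k)$ defines a map
\[
\Phi_C:M_m\to B(h),\qquad \Phi_C([a_{ij}])=\sum_{i,j}a_{ij}L_i^*CL_j .
\]
If $\Phi_C$ is positive and $T=\Phi_C(I)$ is invertible, then $\varphi_C$ denotes the unital map $T^{-1/2}\Phi_C(\cdot)T^{-1/2}$. Now let $C$ be self-adjoint. For $A_t\in M_m$ and $y_t\in h$, multiplying out gives
\begin{equation}\label{form}
\sum_{s,t}\ip{\Phi_C(A_s^*A_t)y_t}{y_s}=\sum_{l=1}^m\ip{Cz_l}{z_l},
\qquad z_l=\sum_tL(A_t^{\sf T}e_l)y_t ,
\end{equation}
where $A^{\sf T}e_l$ is the $l$th row of $A$. Thus $\Phi_C$ is $r$-positive if and only if
\begin{equation}\label{pos}
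\ip{Cz}{z}\ge0\quad\mbox{whenever}\quad z\in L(x_1)h+\dots+L(x_r)h,\quad x_1,\dots,x_r\in\C^m,
\end{equation}
and in particular it is completely positive when $C\ge0$. Likewise $\varphi_C$ is $r$-Schwarz if and only if
\begin{equation}\label{sch}
\sum_{l=1}^m\ip{Cz_l}{z_l}\ge0\quad\mbox{whenever}\quad z_l=L_ly_0+\sum_{t=1}^rL(A_t^{\sf T}e_l)y_t\quad(1\le l\le m).
\end{equation}

\section{Extreme rays and maps on $M_2$: Two cases of automatic complete positivity}

Both theorems of this section come from the observation that the Schwarz inequality leaves room for perturbing a map without destroying its positivity. The second of them also shows what a counterexample has to look like. Up to normalisation and adjoints, the operator in the first lemma is the one used in [Ma; \S3] for 2-positive maps. The new point is that domination with any constant is enough.

\head{Lemma 1} Let $\varphi:B(k)\to B(h)$ be locally completely positive with constant $\gamma$, and let $z\in k$ and $w\in h$ be unit vectors. Define $V:h\to k$ by $\ip{Vy}{x}=\ip{\varphi(zx^*)y}{w}$. Then $V^*AV\le\gamma\varphi(A)$ for every $A\ge0$.

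\head{Proof} Since $(zx^*)^*(zx^*)=xx^*$, we have
\[
|\ip{Vy}{x}|^2\le\|\varphi(zx^*)y\|^2\le\gamma\ip{\varphi(xx^*)y}{y}.
\]
This is the claim for $A=xx^*$, and by addition it holds for all positive $A$ of finite rank. For arbitrary $A\ge0$ and any projection $P$ of finite rank it follows that
\[
V^*A^{1/2}PA^{1/2}V\le\gamma\varphi(A^{1/2}PA^{1/2})\le\gamma\varphi(A).
\]
Now let $P$ increase to $I$. \eop

\head{Theorem 2} Let $\varphi:B(k)\to B(h)$ be a locally completely positive map which does not annihilate the compact operators. If $\varphi$ spans an extreme ray of the cone of positive maps, then $\varphi=W^*(\cdot)W$ for some bounded $W:h\to k$.

\head{Proof} As $\varphi$ is non-zero on some operator of rank one, $z$ and $w$ can be chosen in Lemma 1 so that $V\ne0$. Then $\gamma\varphi$ is the sum of $V^*(\cdot)V$ and a positive map. By extremality $\varphi$ is a positive multiple of $V^*(\cdot)V$. \eop

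Marciniak asks in [Ma; \S3] for an extremal locally completely positive map which is not 2-positive. By Theorem 2 there is no normal map of this kind, and hence none at all between matrix algebras. For extreme points of the unital maps the argument breaks down, because a perturbation must now vanish at $I$. What survives is an analogue of Choi's condition for extreme completely positive maps [Ch3; Theorem 5].

\head{Lemma 3} Let $\dim h<\infty$, and let $\varphi:M_m\to B(h)$ be non-zero, locally completely positive, and extreme among the positive maps having the same value at $I$. Then $\varphi=\Phi_C$ with $C$ self-adjoint, for a pencil such that $D\mapsto\Phi_D(I)$ is injective on $B(k)$.

\head{Proof} Let $k$ be the range of the self-adjoint operator $J=[\varphi(E_{ij})]$ on $h^m$, let $\mathbf L:h^m\to k$ be the orthogonal projection, and let $C=J|_k$. Then $J=\mathbf L^*C\mathbf L$, so that $\varphi=\Phi_C$, and $\mathbf L^*C$ is injective.

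If $A$ has $x$ as its $l$th row and zeros elsewhere, then $\varphi(A)=L_l^*CL(x)$ and $\varphi(A^*A)=L(x)^*CL(x)$. Summing over $l$, we obtain
\[
\|\mathbf L^*Cz\|^2\le m\gamma\ip{Cz}{z}\quad\mbox{for all}\quad z\in L(x)h,\ x\in\C^m .
\]
So there is $\delta>0$ with $\ip{Cz}{z}\ge\delta\|z\|^2$ for all these $z$. By (\ref{pos}), the maps $\varphi\pm\Phi_D$ are positive for every self-adjoint $D$ with $\|D\|\le\delta$. If moreover $\Phi_D(I)=0$, extremality gives $\Phi_D=0$, and hence $D=0$ because $\mathbf L$ is onto. The kernel of $D\mapsto\Phi_D(I)$ is closed under adjoints, and is therefore zero. \eop

\head{Theorem 4} If $m\le2$, every map $\varphi$ as in Lemma 3 is completely positive.

\head{Proof} Only $m=2$ needs proof. If some $L(x)$ is onto, then $C\ge0$ by (\ref{pos}) and we are done. Otherwise $L_1^*+tL_2^*$ has a non-zero kernel for every $t\in\C$, and so also as a matrix over $\C(t)$. Clearing denominators and powers of $t$, we find a polynomial $u_0+u_1t+\dots+u_qt^q$ in this kernel with $u_s\in k$ and $u_0\ne0$. That is,
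\[
L_1^*u_0=0,\qquad L_1^*u_s=-L_2^*u_{s-1}\quad(1\le s\le q),\qquad L_2^*u_q=0 .
\]
Let $U$ be the span of the $u_s$. Then $L_1^*U$ and $L_2^*U$ are one and the same subspace $h_0$, and $\dim h_0<\dim U$. The map $D\mapsto L_1^*DL_1+L_2^*DL_2$ sends the corner $B(U)$ into the smaller corner $B(h_0)$, which contradicts its injectivity. \eop

\section{A characterisation of the $C^*$-algebras whose extreme Schwarz maps into matrices are 2-positive}

The last proof tells us to look for a pencil in which no $L(x)$ is onto, and for which $D\mapsto\Phi_D(I)$ is nevertheless injective. Our first lemmas give conditions on a pencil under which {\em every} $\varphi_C$ is extreme. After that it remains to place $C$ between the two conditions (\ref{pos}) and (\ref{sch}). The idea of pinning down a positive map by the kernels of its values at rank one projections goes back at least to Woronowicz [Wo].

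We call a pencil {\em rigid} if it has the following properties.
\begin{description}
\item[(R1)] The rank of $L(x)$ is the same for all $x\neq0$, and $\bigcap_i\ker L_i=\{0\}$.
\item[(R2)] If $M(x)$ is a linear functional on $h$ which depends linearly on $x$ and vanishes on $\ker L(x)$ for every $x$, then $M(x)=f\circ L(x)$ for a fixed linear functional $f$ on $k$.
\item[(R3)] The map $D\mapsto\sum_iL_i^*DL_i$ is injective on $B(k)$.
\end{description}

\head{Lemma 5} Let $L$ be rigid, and suppose that $\Phi_C$ is positive with $T=\Phi_C(I)$ invertible. Then $\varphi_C$ is an exposed point, and hence an extreme point, of $\UP(M_m,B(h))$.

\head{Proof} Put $P_x=[\bar x_ix_j]\ge0$, so that $\Phi_C(P_x)=L(x)^*CL(x)$. The affine functions
\[
\psi\mapsto\ip{\psi(P_x)T^{1/2}y}{T^{1/2}y}\qquad(x\in\C^m,\ y\in\ker L(x))
\]
are non-negative on $\UP(M_m,B(h))$ and vanish at $\varphi_C$. We show that they have no other common zero. The sum of finitely many of them which span the rest will then expose $\varphi_C$.

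Let $\psi$ be a common zero, and put $\Psi=T^{1/2}\psi(\cdot)T^{1/2}$. By positivity $\Psi(P_x)y=0$ whenever $L(x)y=0$. Fix $x^0\ne0$ and $y^0\in\ker L(x^0)$. Since the rank is constant, there is a holomorphic function $y(x)\in\ker L(x)$ near $x^0$ with $y(x^0)=y^0$. Differentiating the identity
\[
\sum_i\bar x_i\sum_jx_j\Psi(E_{ij})y(x)=0
\]
with respect to $\bar x_i$, we see that each inner sum is zero. Thus for every $i$ and $x$, the operator $\sum_jx_j\Psi(E_{ij})$ vanishes on $\ker L(x)$. Applying (R2) to each of its coordinates, we obtain operators $N_i:k\to h$ with $\Psi(E_{ij})=N_iL_j$.

The self-adjoint matrix $[\Psi(E_{ij})]$ therefore vanishes on $\ker\mathbf L$, and so has the form $\mathbf L^*D\mathbf L$. In other words $\Psi=\Phi_D$. But $\Phi_D(I)=T=\Phi_C(I)$, so that $D=C$ by (R3). \eop

Given a pencil from $h$ to $k$, equip $B(k,h)$ and $B(k)$ with their Hilbert--Schmidt inner products. We refer to the pencil $Y\mapsto L(x)Y$ from $B(k,h)$ to $B(k)$ as the {\em ampliation} of $L$.

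\head{Lemma 6} The ampliation of a rigid pencil is rigid.

\head{Proof} The ampliation is an orthogonal direct sum of copies of $L$. So (R1) is clear, (R2) may be applied to one summand at a time, and the map in (R3) acts entrywise on block matrices. \eop

For $m=3$ we shall use skew-symmetric matrices of odd order, since these are never onto.

\head{Lemma 7} Let $N=13$. There is a rigid pencil of three skew-symmetric matrices $L_1,L_2,L_3\in M_N$ such that
\begin{description}
\item[(a)] $\ker L(x)$ is one dimensional for every $x\ne0$;
\item[(b)] $\ker L(x)\cap\ker L(x')=\{0\}$ whenever $x,x'$ are linearly independent;
\item[(c)] for linearly independent $y,y'\in\C^N$, the solutions $(u,v)\in\C^3\oplus\C^3$ of $L(u)y+L(v)y'=0$ form a space of dimension at most two.
\end{description}

\head{Proof} We first check that each of (a), (b) and (c) fails only on a proper algebraic subset of the space of skew-symmetric triples. In each case a failure has a witness in a projective variety, and it suffices to see that a fixed witness imposes more independent linear conditions on the triple than the dimension of that variety. In counting conditions we may use a congruence $L_i\mapsto g^{\sf T}L_ig$ to turn any given subspace $U\subset\C^N$ into a coordinate subspace.

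A skew-symmetric matrix has even rank. So if (a) fails, there are a line $\C x$ and a three dimensional $U$ with $L(x)U=\{0\}$. These pairs form a variety of dimension $2+3(N-3)$, and each imposes $3+3(N-3)$ conditions.

If (b) or (c) fails, then for $j=1$ or $j=2$ respectively there are a $j$-dimensional $U\subset\C^N$ and a $(j+1)$-dimensional $S\subset\C^3\otimes U$ on which the map $x\otimes y\mapsto L(x)y$ vanishes. When $U$ is spanned by the first $j$ basis vectors, the last $N-j$ coordinates of this map are functionals on $\C^3\otimes U$ which can be prescribed arbitrarily and independently. So $(U,S)$ imposes at least $(j+1)(N-j)$ conditions, namely $24$ or $33$. The pairs $(U,S)$ form a variety of dimension $j(N-j)+(j+1)(2j-1)$, namely $14$ or $31$. The triples satisfying (a), (b) and (c) are therefore dense.

Condition (R3) is open, and we next exhibit a triple satisfying it. Let the $L_i$ be the real skew-symmetric generators of the $13$-dimensional irreducible representation of $SO(3)$, so that the spin matrices $J_i=\sqrt{-1}\,L_i$ satisfy $\sum J_i^2=42I$. Then
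\[
\sum_iL_i^*DL_i=\sum_iJ_iDJ_i=42D-\tfrac12\sum_i[J_i,[J_i,D]].
\]
The last sum is the Casimir operator on $M_N$, with eigenvalues $l(l+1)$ for $l=0,\dots,12$. None of these equals $84$, and (R3) holds. Hence some triple satisfies (a), (b), (c) and (R3). It satisfies (R1) by (a) and (b).

Finally we deduce (R2) from (a). The assignment $f\mapsto f\circ L(x)$ is a map of vector bundles $\mathcal O^N\to\mathcal O(1)^N$ over $\mathbb P^2$ of constant rank $N-1$. It gives an exact sequence
\[
0\to\mathcal K\to\mathcal O^N\to\mathcal I\to0,
\]
where $\mathcal K$ is a line bundle, and the fibre of the subbundle $\mathcal I\subset\mathcal O(1)^N$ over $\C x$ consists of the functionals vanishing on $\ker L(x)$. A family $M$ as in (R2) is thus a global section of $\mathcal I$. Every line bundle on $\mathbb P^2$ is of the form $\mathcal O(q)$, and has vanishing first cohomology [Ha; II.6.17 \& III.5.1]. So $M$ lifts to a global section of $\mathcal O^N$, that is, to a constant $f$. \eop

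The next lemma is what separates the Schwarz inequality from 2-positivity. It has to deal with limits, since the set of triples occurring in (\ref{sch}) need not be closed.

\head{Lemma 8} With $L$ as in Lemma 7, let $\mathcal Z$ be the set of linear maps $Z:\C^3\to M_N$ of the form
\[
Z(v)=L(av)Y+L(v)Y',\qquad a\in M_3,\quad Y,Y'\in M_N .
\]
If $\ell$ is a non-zero linear functional on $\C^3$, then $v\mapsto\ell(v)I$ does not belong to the closure of $\mathcal Z$.

\head{Proof} Let $H=\ker\ell$, and write $x\ell$ for the operator $v\mapsto\ell(v)x$. For $a\in M_3$ define
\[
S_a:\C^N\oplus\C^N\to B(\C^3,\C^N),\qquad S_a(y,y')(v)=L(av)y+L(v)y' .
\]
The range $W_a$ of $S_a$ is unchanged if we add a scalar to $a$, or multiply $a$ by a non-zero scalar. Let $W$ be the space of all maps $v\mapsto L(v)y'+\ell(v)z$ with $y',z\in\C^N$. If such a map is zero, then on restricting to $H$ and using (b) we get $y'=0$, and then $z=0$. So $\dim W=2N$. We shall use the following fact twice.

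\begin{description}
\item[Sublemma] Let $x\ne0$, let $y$ span $\ker L(x)$, and let $b\in M_3$. If $v\mapsto L(bv)y$ belongs to $W$, then $(b+tI)H\subset\C x$ for some $t\in\C$.
\end{description}

Indeed there is $y'$ with $L(bv)y+L(v)y'=0$ for all $v\in H$. The pairs $(bv,v)$ with $v\in H$, together with $(x,0)$, span a space of dimension three. So (c) forces $y'=ty$ for some $t$. Then $L(bv+tv)y=0$ on $H$, and the sublemma follows from (b).

Suppose now that $Z_n\in\mathcal Z$ converges to $\ell(\cdot)I$, and let $a_n$ be the corresponding matrices. We may take each $a_n$ to have trace zero and norm one. (If $a_n$ is scalar, absorb the first term into the second and replace $Y$ by zero.) Passing to a subsequence, $a_n$ tends to a non-scalar matrix $a$.

The space $W_{a_n}$ contains the $2N$ maps $L(\cdot)e_j$ and $Z_n(\cdot)e_j$, and these converge to a basis of $W$. For large $n$ they are therefore a basis of $W_{a_n}$. Consequently $S_{a_n}$ is injective, and the orthogonal projections onto $W_{a_n}$ converge to the projection onto $W$. In particular
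\begin{equation}\label{lim}
w_n\in W_{a_n},\quad w_n\to w\qquad\Longrightarrow\qquad w\in W .
\end{equation}

By (\ref{lim}), the map $v\mapsto L(av)y$ lies in $W$ for every $y$. So for every $x\ne0$ the sublemma provides $t_x$ with $(a+t_xI)H\subset\C x$. Choose $x,x'$ spanning a plane other than $H$. Since $(t_x-t_{x'})H$ lies in this plane, $t_x=t_{x'}$, and then $(a+t_xI)H\subset\C x\cap\C x'=\{0\}$. After adding this scalar to $a$ and to all the $a_n$, we may thus assume that $a=x\ell$ for some $x\neq0$.

Let $\mathcal M$ be the set of $c\in M_3$ such that $c-sI$ has rank at most one for some scalar $s$. Such an $s$ is an eigenvalue of $c$, so that $|s|\le\|c\|$, and $\mathcal M$ is closed. Let $x_n\ell_n+s_nI$ be a point of $\mathcal M$ nearest to $a_n$ in the Hilbert--Schmidt norm, and write
\[
a_n=x_n\ell_n+s_nI+b_n .
\]
As $a\in\mathcal M$, we have $b_n\to0$. For any limit point $s$ of the bounded sequence $(s_n)$, the matrix $x\ell-sI$ has rank at most one, whence $s=0$. So $x_n\ell_n\to x\ell$, and after rescaling $x_n\to x$ and $\ell_n\to\ell$. By the minimality of $\|b_n\|$, the matrix $b_n$ is orthogonal to $I$, to every $x_n\ell'$ and to every $x'\ell_n$.

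Let $y_n$ be a unit vector in $\ker L(x_n)$. Then
\[
S_{a_n}(y_n,-s_ny_n)(v)=L(b_nv)y_n ,
\]
and the injectivity of $S_{a_n}$ shows that $b_n\ne0$. Along a subsequence $b_n/\|b_n\|\to b$ and $y_n\to y$, where $\|b\|=1$ and $y$ spans $\ker L(x)$. By (\ref{lim}), $v\mapsto L(bv)y$ belongs to $W$. The sublemma now gives $(b+tI)H\subset\C x$, which means that
\[
b=-tI+x\ell'+x'\ell
\]
for some $x'$ and $\ell'$. But $b$ is orthogonal to each of these three terms. Hence $b=0$, a contradiction. \eop

We can now take for $C$ a rank one perturbation of the identity, of the kind which Choi used to distinguish $r$-positivity from $(r+1)$-positivity [Ch1].

\head{Theorem 9} There is a Schwarz map which is an exposed point of $\UP(M_3,M_{169})$ and is not 2-positive.

\head{Proof} We use the ampliation of the pencil in Lemma 7, so that $h=k=M_N$ has dimension $169$. For $Z\in\overline{\mathcal Z}$ put $Z_l=Z(e_l)$. By the Cauchy--Schwarz inequality $\sum_l|\tr Z_l|^2\le N\sum_l\|Z_l\|^2$, with equality only if all the $Z_l$ are scalar. Lemma 8 excludes this for $Z\ne0$. Since $\overline{\mathcal Z}$ is a closed cone, compactness yields $\theta$ with $0<\theta<N$ and
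\[
\sum_l|\tr Z_l|^2\le\theta\sum_l\|Z_l\|^2\quad\mbox{for all}\quad Z\in\mathcal Z .
\]
Choose $1/N<\lambda<1/\theta$, and define $C\in B(k)$ by $CX=X-\lambda(\tr X)I$. Then
\[
\sum_l\ip{CZ_l}{Z_l}\ge(1-\lambda\theta)\sum_l\|Z_l\|^2\quad\mbox{for all}\quad Z\in\mathcal Z .
\]
On taking $Y'=0$ we see from (\ref{form}) that $\Phi_C$ is positive. On taking $Y=0$ we see from (R1) that $\Phi_C(I)$ is invertible. The triples $(Z_l)$ are exactly those of (\ref{sch}) for $r=1$, so $\varphi_C$ is a Schwarz map. It is exposed by Lemmas 5 and 6.

By skew-symmetry and parts (a) and (b) of Lemma 7, the ranges of $L_1$ and $L_2$ are different hyperplanes of $\C^N$. So $I=L_1Y_1+L_2Y_2$ for some $Y_1,Y_2\in M_N$. As $\ip{CI}{I}=N-\lambda N^2<0$, condition (\ref{pos}) fails for $r=2$. \eop

To pass to general $C^*$-algebras we need to know that extremality survives composition with a reduction. The argument is the usual one for pure states (cf.\ [LM; Lemma 1]). We identify a positive map from $\A$ into $M_n$ with its normal extension to $\A^{**}$. By the Kaplansky density theorem this extension inherits $r$-positivity, as well as local complete positivity.

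\head{Lemma 10} Let $\pi$ be an irreducible representation of $\A$ on $h$, let $V:\C^m\to h$ be an isometry, and put $\sigma=V^*\pi(\cdot)V$. If $\varphi$ is an extreme point of $\UP(M_m,M_n)$, then $\varphi\circ\sigma$ is an extreme point of $\UP(\A,M_n)$. It is a Schwarz map if $\varphi$ is, and it is 2-positive only if $\varphi$ is.

\head{Proof} The representation $\pi$ identifies a direct summand of $\A^{**}$ with $B(h)$. Let $E\in\A^{**}$ be the projection corresponding to $VV^*$. Then $E\A^{**}E$ is a copy of $M_m$, and $\sigma$ becomes $A\mapsto EAE$.

Suppose that $\varphi\circ\sigma=\frac12(\psi_1+\psi_2)$ with $\psi_i\in\UP(\A,M_n)$. Then $\psi_i(I-E)=0$. The Cauchy--Schwarz inequality for the positive functionals $\ip{\psi_i(\cdot)y}{y}$ gives $\psi_i(A)=\psi_i(EAE)$ for all $A$. The restrictions of the $\psi_i$ to $E\A^{**}E$ are unital and positive with mean $\varphi$, and so both equal $\varphi$. Hence $\psi_1=\psi_2$.

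The other two claims hold because a composition of Schwarz maps is a Schwarz map, and because $\varphi$ is the restriction of $\varphi\circ\sigma$ to $E\A^{**}E$. \eop

\head{Theorem 11} For a unital $C^*$-algebra $\A$ the following are equivalent:
\begin{enumerate}
\item[(a)] Every irreducible representation of $\A$ has dimension at most two.
\item[(b)] For every $n$, each locally completely positive extreme point of $\UP(\A,M_n)$ is completely positive.
\item[(c)] Each Schwarz map which is an extreme point of $\UP(\A,M_{169})$ is 2-positive.
\end{enumerate}

\head{Proof} That (b) implies (c) is clear, and that (c) implies (a) follows from Theorem 9 and Lemma 10.

{\bf (a) $\Longrightarrow$ (b)}\quad Let $\varphi$ be a locally completely positive extreme point, and let $F\in\A^{**}$ be the complement of the largest central projection annihilated by $\varphi$. Suppose that $F_1,\dots,F_q\le F$ are non-zero, mutually orthogonal central projections. If $\sum t_i\varphi(F_i)=0$ with $-1\le t_i\le1$, put $\delta=\sum t_i\varphi(F_i\,\cdot)$. The maps $\varphi\pm\delta$ are unital and positive, so $\delta$ vanishes on $\A$, and by normality on $\A^{**}$. Evaluating at $F_i$ gives $t_i=0$. Thus the self-adjoint matrices $\varphi(F_i)$ are linearly independent, and $q\le n^2$. It follows that $F\A^{**}$ is a finite direct sum of factors.

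The standard polynomial identity of degree four holds in $M_2$ and fails in $M_3$ [AL]. By (a) it holds in $\A$, and being multilinear it passes to $\A^{**}$. So none of these factors contains a copy of $M_3$, and each is $\C$ or $M_2$.

The restriction of $\varphi$ to such a factor is locally completely positive. It is also extreme among the positive maps with the same value at the unit. For a non-zero perturbation of it could be extended by zero to a normal map on $\A^{**}$, and this would be a non-zero perturbation of $\varphi$ on $\A$. By Theorem 4 each restriction is completely positive, and hence so is $\varphi$. \eop

We have not determined the least order which can replace $169$ in (c), nor whether (b) persists for maps into $B(h)$ with $h$ infinite dimensional.

\section{Maps constructed from exterior powers}

The pencil of Lemma 7 was obtained by counting dimensions, and the constant in Theorem 9 by compactness. On slightly larger domains we can give formulae for both, and treat all grades of positivity at once.

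Fix $r\ge1$, and put $p=r+1$, $m=2p+1$ and $d=\binom{m}{p}$. Write $\Lambda^q$ for $\Lambda^q\C^m$, so that $\Lambda^p$ and $\Lambda^{p+1}$ both have dimension $d$.

\head{Lemma 12} The pencil $L(x)y=x\wedge y$ from $\Lambda^p$ to $\Lambda^{p+1}$ is rigid.

\head{Proof} For $x\ne0$ the kernel of $L(x)$ is $x\wedge\Lambda^{p-1}$, and (R1) follows since $p<m$. If $M$ is as in (R2), the multilinear form $M(x)(v_1\wedge\dots\wedge v_p)$ vanishes whenever two of its $p+1$ arguments coincide. It is therefore a linear functional of $x\wedge v_1\wedge\dots\wedge v_p$, which proves (R2).

For (R3) we use the familiar $\mathfrak{sl}_2$ computation behind the Lefschetz theorem. Let $c_i=e_i\wedge\cdot$ act on the whole exterior algebra, and consider the maps
\[
\alpha(D)=\sum_ic_i^*Dc_i,\qquad \beta(D)=\sum_ic_iDc_i^*,
\]
which are adjoint to each other for the Hilbert--Schmidt inner product. As $c_ic_j^*+c_j^*c_i=\delta_{ij}I$, the terms with $i\ne j$ cancel in $\beta\alpha-\alpha\beta$. With $n_i=c_ic_i^*$ we get, for $D\in B(\Lambda^{p+1})$,
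\[
(\beta\alpha-\alpha\beta)(D)=\sum_i\bigl(n_iDn_i-(I-n_i)D(I-n_i)\bigr)=(2(p+1)-m)D=D .
\]
Hence $\|\alpha(D)\|^2=\|\beta(D)\|^2+\|D\|^2$, and $\alpha$ is injective on $B(\Lambda^{p+1})$. \eop

Let $\zeta=\exp(2\pi\sqrt{-1}/m)$, and let $F\subset\C^m$ be spanned by the orthonormal vectors $m^{-1/2}(\zeta^{ls})_{l=1}^m$ with $0\le s\le p$. Let $\omega\in\Lambda^{p+1}$ be their exterior product, and put $Q=I-\omega\omega^*$. For a subspace $P\subset\C^m$, let $\Pi_P$ be the orthogonal projection of $\Lambda^{p+1}$ onto $P\wedge\Lambda^p$. Its kernel is $\Lambda^{p+1}(P^\perp)$. So its rank is $d-1$ if $\dim P=r+1$, and $d-p-2$ if $\dim P=r$. Note also that $Q=\Pi_{F^\perp}$.

\head{Lemma 13} If $Z\in B(\Lambda^{p+1})$ has its range in $P\wedge\Lambda^p$, then
\[
|\ip{Z}{Q}|^2\le(\mathrm{rank}\,\Pi_P-\|\Pi_P\omega\|^2)\,\|Z\|^2 .
\]
If $P$ contains one of the vectors $e_l$, then $\|\Pi_P\omega\|^2\ge(p+1)/m>\frac12$.

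\head{Proof} We have $\ip{Z}{Q}=\ip{Z}{\Pi_PQ}$ and $\|\Pi_PQ\|^2=\tr\Pi_P-\|\Pi_P\omega\|^2$, which gives the first claim. If $e_l\in P$, then $\Pi_P\ge c_lc_l^*$. Finally $\|c_l^*\omega\|^2$ is the squared norm of the projection of $e_l$ onto $F$, and this is $(p+1)/m$. \eop

We now pass to the ampliation of the pencil in Lemma 12, for which $h=B(\Lambda^{p+1},\Lambda^p)$ has dimension $d^2$. For $\lambda>0$ let $C_\lambda Z=Z-\lambda\ip{Z}{Q}Q$. Written out, the associated map is given by
\[
\ip{\Phi_{C_\lambda}([a_{ij}])Y}{Y}=\sum_{i,j}a_{ij}\Bigl(\tr(Y^*c_i^*c_jY)-\lambda\,\overline{\tr(Qc_iY)}\,\tr(Qc_jY)\Bigr).
\]

\head{Theorem 14} For each of the following values of $\lambda$, the map $\varphi_{C_\lambda}$ is defined and is an exposed point of $\UP(M_m,M_{d^2})$.
\begin{enumerate}
\item[(a)] If $\lambda=2/(2d-3)$, it is $r$-Schwarz but not $(r+1)$-positive.
\item[(b)] If $\lambda=1/(d-p-2)$, it is $r$-positive but not $r$-Schwarz.
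\end{enumerate}

\head{Proof} Write $C=C_\lambda$. Observe that $L(x_1)h+\dots+L(x_j)h$ consists of all operators with range in $P\wedge\Lambda^p$, where $P$ is the span of the $x_i$. Once $\Phi_C$ is known to be positive with $\Phi_C(I)$ invertible, the map $\varphi_C$ is exposed by Lemmas 5, 6 and 12.

(a)\quad Each $z_l$ in (\ref{sch}) has its range in $P\wedge\Lambda^p$ for some $P$ of dimension $r+1$ which contains $e_l$. By Lemma 13,
\[
\ip{Cz_l}{z_l}\ge\delta\|z_l\|^2,\qquad\mbox{where}\quad\delta=1-\lambda\Bigl(d-1-\frac{p+1}{m}\Bigr)>0 .
\]
As in Theorem 9, it follows that $\Phi_C$ is positive, $\Phi_C(I)$ is invertible and $\varphi_C$ is $r$-Schwarz. On the other hand $Q$ has range $F^\perp\wedge\Lambda^p$ with $\dim F^\perp=r+1$, and
\[
\ip{CQ}{Q}=(d-1)(1-\lambda(d-1))<0 .
\]
So (\ref{pos}) fails for $r+1$.

(b)\quad Lemma 13 with $\dim P=r$ shows that (\ref{pos}) holds, so that $\Phi_C$ is $r$-positive. On choosing $P$ to contain $e_l$, it also gives $\ip{CL_lY}{L_lY}\ge\frac\lambda2\|L_lY\|^2$. Hence $\Phi_C(I)$ is invertible by (R1).

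Now take $P\subset F^\perp$ with basis $x_1,\dots,x_r$, and write $Z=\Pi_P=\sum_tL(x_t)Y_t$. Since $Z\le Q$, we have $\|Z\|^2=\ip{Z}{Q}=1/\lambda$. Thus $\ip{CZ}{Z}=0$, whereas $CZ=Z-Q\ne0$. The ranges of the $L_l$ span $B(\Lambda^{p+1})$, so there are $l$ and $Y$ with $\ip{CZ}{L_lY}<0$. In (\ref{sch}) let $A_t$ have $x_t$ as its $l$th row and zeros elsewhere, and put $y_t=Y_t$ and $y_0=\varepsilon Y$. The sum in (\ref{sch}) is then $2\varepsilon\ip{CZ}{L_lY}+O(\varepsilon^2)$, which is negative for small $\varepsilon>0$. \eop

\head{Corollary 15} (a) For $r=1$ and $\lambda=2/17$, the map $\varphi_{C_\lambda}:M_5\to M_{100}$ is an extreme unital positive map which satisfies the Schwarz inequality and is not 2-positive. There is also such a map from $M_{100}$ into itself. (b) For every $r$ there is an extreme unital positive map between matrix algebras which is $r$-positive but not completely positive. In particular [Ma; 3.3] has no counterpart for extreme points of the unital positive maps.

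\head{Proof} Apply Theorem 14, and for the second claim in (a) use Lemma 10 with $\A=M_{100}$. \eop

\end{document}
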